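\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{{\rm R}}
\newcommand{\W}{{\rm W}}
\newcommand{\N}[1]{[\![#1]\!]}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\w}{\bm{w}}
\newcommand{\z}{\bm{z}}
\newcommand{\f}{\bm{f}}
\newcommand{\e}{\bm{e}}
\newcommand{\ph}{\bm{\phi}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\begin{center}
\bf\Large
A Short Proof of the Uniform Estimates for a Viscous Film\\ Flowing down an Inclined Plane
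\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ueno, Shiraishi, and Iguchi stated an estimate, uniform in the aspect ratio $\delta$, for a viscous film that runs down an inclined plane under gravity and surface tension. We give a short self-contained proof, including existence and uniqueness. Once the Nusselt profile of the local thickness is subtracted, the nonlinear forcing is controlled by a single Banach algebra inequality. One term of the original estimate, the time integral for $\nabla p_t$, is not bounded under the original hypotheses. We show this by an example and prove the bound with the weight $\min(1,t/\delta)^{1/2}$, whose exponent is optimal. Every other assertion is obtained as originally stated.
\end{abstract}

\section{Introduction}
A two-dimensional layer of viscous incompressible liquid runs down a plane of inclination $\alpha$. The flow depends on the aspect ratio $\delta$, the amplitude $\varepsilon$, the Reynolds number $\R$, and the Weber number $\W$. In the non-dimensional variables of \cite{USI} the liquid occupies $0<Y<1+\zeta(x,t)$, where $\zeta=\varepsilon\eta$ and $x$ ranges over $\mathbb{G}=\mathbb{R}/\mathbb{Z}$ or $\mathbb{R}$. Put $\partial=\delta\partial_x$ and $\hat\nabla=(\partial,\partial_Y)$, and let $\hat\D$ be the symmetric part of $\hat\nabla$. The velocity $\bm V$ and the non-hydrostatic pressure $P$ satisfy
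\begin{equation}\label{ns}
\R(\delta\bm V_t+\bm V\cdot\hat\nabla\bm V)=\hat\nabla\cdot(2\hat\D\bm V-P\mathbf I)+2\e_1,\qquad\hat\nabla\cdot\bm V=0,\qquad\bm V|_{Y=0}=\bm0.
\end{equation}
On the surface, with $\bm n=(-\partial\zeta,1)$,
\begin{equation}\label{bc}
(2\hat\D\bm V-P\mathbf I)\bm n=-\Bigl\{\frac{2\zeta}{\tan\alpha}-\frac{2\W}{\sin\alpha}\frac{\partial^2\zeta}{(1+(\partial\zeta)^2)^{3/2}}\Bigr\}\bm n,\qquad\delta\zeta_t=\bm V\cdot\bm n.
\end{equation}
The Nusselt solution is $\zeta=P=0$, $\bm V=\bar u(Y)\e_1$, with $\bar u(Y)=2Y-Y^2$.

The linear stability of this solution was studied by Benjamin \cite{Benjamin} and Yih \cite{Yih}, and Benney \cite{Benney} derived long wave models by expanding in $\delta$. For fixed $\delta$, global existence and stability are treated in \cite{Teramoto,Nishida,Uecker,Tice}. A justification of the models needs bounds that survive as $\delta\to0$. Bresch and Noble \cite{Bresch} obtained such bounds when $\R$, $\alpha$, and $\varepsilon$ vanish with $\delta$. Ueno, Shiraishi, and Iguchi \cite[Theorem 2.2]{USI} removed this restriction, and their theorem underlies the error estimates in \cite{UI}. Recently Yu \cite{Yu} treated a different regime, a horizontal capillary film with large variations of thickness. We know of no proof of the theorem of \cite{USI} other than the original one. It uses a modified energy, elliptic estimates for the pressure and its derivatives, and separate bounds for forty-six families of nonlinear terms.

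Our aim is a simpler proof. The theorem needs one correction. It asserts a bound for the time integral of $\|\nabla p_t\|^2$, and this assertion is false (Proposition \ref{sharp}). We prove that bound with the best possible power weight, which equals $1$ for $t\ge\delta$, and we prove the rest of the theorem unchanged.

Three observations shorten the argument.
\begin{enumerate}
\item We subtract the Nusselt profile of the \emph{local} thickness and use the weak form of the equations. What remains is a Stokes system with a variable mass matrix, coupled to a Burgers equation. Its energy estimate needs three test functions and no pressure.
\item Each monomial of the forcing then contains a factor that is square integrable in time. These factors lie in one ideal of one Banach algebra, so no monomial has to be examined individually.
\item We work with a norm equivalent to $H^2+\kappa H^m$, where $\kappa$ is so small that the data are small in this norm. Low and high derivatives are then estimated together.
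\end{enumerate}

Several ingredients are borrowed. The change of variables is Beale's \cite{Beale}, with the extension chosen in \cite{USI}. The local profile is the leading term of Benney's expansion. The energy identities for tangential and time derivatives come from \cite{Nishida,USI}. The recovery of surface dissipation from the momentum equation and the treatment of the Burgers flux follow ideas of \cite{USI}. Time weights for incompatible data are classical \cite{HR}, and \cite{Yu} also uses time weights and a cutoff to recover the pressure at the wall. The harmonic pressure generated at a wall is analyzed in \cite{LLP}, and its singular behavior at $t=0$ is the subject of \cite{HW}.

Section 2 reformulates the problem and states the results. Sections 3 and 4 solve a model problem with prescribed forcing, and Section 5 bounds the actual forcing. Section 6 proves the theorem by a contraction argument. Section 7 contains the counterexample.

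\bigskip\noindent
{\bf Notation}. Let $\Omega=\mathbb G\times(0,1)$, with top $\Gamma$ and bottom $\Sigma$. On $\Omega$ we write $\nabla=(\partial,\partial_y)$, $\nabla^\perp=(\partial_y,-\partial)$, $\Delta=\nabla\cdot\nabla$, and $(\nabla\ph)_{ij}=\nabla_j\phi_i$, with symmetric part $\D\ph$. Functions of the symbol $\xi$ of $-{\rm i}\partial_x$ are identified with Fourier multipliers. We put
\[
\langle\xi\rangle=(1+\xi^2)^{1/2},\qquad k=\delta\xi,\qquad\mu=(1+k^2)^{1/2},\qquad\gamma=\frac2{\tan\alpha}+\frac{2\W}{\sin\alpha}k^2 .
\]
The $L^2$ inner products are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$. The norms of $\langle\xi\rangle^mf$ in $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|f\|_{(m)}$ and $|f|_{(m)}$. Constants $C_0$ are absolute. Other constants, including those in $\lesssim$, may depend on the quantities $m,\R_1,\W_1,\W_2,\alpha$ of Theorem \ref{main}, and on nothing else.

\section{Reformulation of the problem and main result}
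The theorem is stated in the coordinates of \cite{USI}. For a function $\phi(x)$ define
\[
\tilde\phi=\bigl\{1+(ky(1-y)/2\pi)^4\bigr\}^{-1}\phi,\qquad\phi^\flat=\mathbf 1_{|k|\le1}\phi,\qquad\phi^\sharp=\phi-\phi^\flat .
\]
The $j$th $y$-derivative of the first symbol is $O(|k|\mu^{j-1}(1+|k|y(1-y))^{-4})$ for $j\ge1$. Integration in $y$ therefore gives, for $1\le j\le4$,
\begin{equation}\label{ext}
\begin{gathered}
\|\tilde\phi\|_{(0)}\lesssim|\mu^{-1/2}\phi|_{(0)},\qquad\|\tilde\phi-\phi^\flat\|_{(0)}\lesssim|k\mu^{-3/2}\phi|_{(0)},\\
\|\nabla^j\tilde\phi\|_{(0)}+\|\nabla^j\phi^\flat\|_{(0)}\lesssim|k\mu^{j-3/2}\phi|_{(0)}.
\end{gathered}
\end{equation}
We pull everything back to $\Omega$ by $Y=y(1+\tz)$, without changing names. Let
\[
J=Y_y,\qquad A=\begin{pmatrix}J^{-1}&0\\J^{-1}\partial Y&1\end{pmatrix},\qquad B=JA^{\rm T}A=\begin{pmatrix}J^{-1}(1+(\partial Y)^2)&\partial Y\\\partial Y&J\end{pmatrix}=\mathbf I+b .
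\]
The chain rule gives
\begin{equation}\label{piola}
\hat\nabla^\perp=A\nabla^\perp,\qquad A^{-1}\hat\nabla=B^{-1}\nabla,\qquad J\hat\nabla\cdot(A\ph)=\nabla\cdot\ph,\qquad A\ph\cdot\bm n=\phi_2\ \text{ on }\Gamma.
\end{equation}
The unknowns of \cite{USI} are $\eta$, $\bm u=(u,\delta v)$, and $p$, where
\[
\bm V=\bar u(Y)\e_1+\varepsilon A\bm u,\qquad P=2\varepsilon p .
\]
Initial data $(\eta_0,\bm u_0)$ are called \emph{compatible} if $\nabla\cdot\bm u_0=0$, $\bm u_0|_\Sigma=\bm0$, and the tangential component of the stress condition in \eqref{bc} holds at $t=0$. These are the compatibility conditions of \cite{USI}.

We now introduce the time $s=t/(\delta\R)$ and the unknown $U=(\zeta,\w)$, where
\begin{equation}\label{defw}
\varepsilon\bm u=\w+\nabla^\perp(y^2\Xi),\qquad\Xi=\zeta^\flat+2\tz^2+\tz^3,\qquad\w=\nabla^\perp\chi,\qquad\chi=\chi_y=0\ \text{ on }\Sigma .
\end{equation}
For a flat Nusselt film of any thickness, $\w$ vanishes. The \emph{slow variables} are $\tz$ and $\sqrt\W\,\partial\tz$. The \emph{fast variables} are the components of
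\[
\w,\quad\nabla\w,\quad\tz-\zeta^\flat,\qquad\text{and}\qquad\nabla\varphi,\quad\nabla^2\varphi,\quad\varphi_s,\quad\nabla\varphi_s\qquad(\varphi=\tz,\zeta^\flat).
\]
A \emph{monomial} is a bounded constant times a product of variables and of factors $y$, $J^{-1}$, $\Theta(\partial\tz)$. Here $\Theta(r)=r^{-2}\{1-(1+r^2)^{-3/2}\}$, which is analytic near $0$. A \emph{fast term} is a finite sum of monomials each containing a fast variable. It is \emph{quadratic} if each monomial contains at least one further variable.

With $\bm u^\flat=\nabla^\perp(y^2\zeta^\flat)$ and $\bar u=\bar u(y)$, define
\begin{gather*}
\ell(\ph)=(\f^L,\ph)+(\F^L,\nabla\ph)-2(\zeta^\sharp,\phi_1)_\Gamma,\qquad
\F^L=\begin{pmatrix}4y\partial\zeta^\flat&-y^2\partial^2\zeta^\flat\\-y^2\partial^2\zeta^\flat&-4y\partial\zeta^\flat\end{pmatrix},\\
\f^L=\bm u^\flat_s-2\partial\zeta^\flat\e_2+\R\bigl\{\bar u\,\partial(\w+\bm u^\flat)+\bar u'(w_2+u_2^\flat)\e_1\bigr\}.
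\end{gather*}

\begin{lem}\label{structure}
There are quadratic fast terms $\f$ and $\F$ such that \eqref{ns}--\eqref{bc} is equivalent to
\begin{gather}
(B\w_s+\f,\ph)+(2\D\w+\F,\nabla\ph)+\ell(\ph)+(\gamma\zeta,\phi_2)_\Gamma=(P,\nabla\cdot\ph),\label{weak}\\
\zeta_s+\R\,\partial Q=0,\qquad Q=\chi|_\Gamma+\zeta+\zeta^\flat+N,\qquad N=2\zeta^2+\tfrac23\zeta^3,\label{kin}
\end{gather}
for all $\ph\in H^1(\Omega)$ vanishing on $\Sigma$. Both terms are affine in $\nabla\w$, and $\F$ contains no time derivative. Moreover, a solution satisfies
\begin{equation}\label{vort}
\w_s+B^{-1}\nabla P=\nabla^\perp\omega+\bm r
\end{equation}
with fast terms $\omega$ and $\bm r$.
\end{lem}

\begin{proof}
By \eqref{piola} and \eqref{defw}, $\bm V=\hat\nabla^\perp\Psi$ with
\[
\Psi=(1+\tz)Y^2-\tfrac13Y^3+\chi+y^2(\zeta^\flat-\tz).
\]
The kinematic condition is $\zeta_s+\R\,\partial(\Psi|_\Gamma)=0$, which is \eqref{kin}. Let $\equiv$ denote equality modulo fast terms, and let $\hat\partial_s$ be the time derivative at fixed $Y$. Then $V_2\equiv0$ and
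\begin{equation}\label{mod}
\hat\nabla\bm V\equiv2(1+\tz-Y)\,\e_1\otimes\e_2,\qquad\hat\partial_s\bm V+\R\bm V\cdot\hat\nabla\bm V\equiv A\w_s .
\end{equation}
Test \eqref{ns} with $\hat\ph=A\ph$ over the liquid domain, for $\ph$ of bounded support. Since $1+\tz-Y$ vanishes on the surface,
\[
\int2(1+\tz-Y)(\partial_Y\hat\phi_1+\partial\hat\phi_2)=\int2\hat\phi_1-\int2\hat\nabla\tz\cdot\hat\ph .
\]
So the slow part of the viscous stress cancels gravity up to a fast term.

The braces in \eqref{bc} equal $\gamma\zeta+\partial(\mathcal K|_\Gamma)$, where $\mathcal K=\frac{2\W}{\sin\alpha}\partial\tz\,\{1-(1+(\partial\tz)^2)^{-1/2}\}$. We have
\[
(\partial\mathcal K,\phi_2)_\Gamma=(\partial\mathcal K,\phi_{2y})-(\mathcal K_y,\partial\phi_2),\qquad
\nabla\mathcal K=\frac2{\sin\alpha}(\sqrt\W\,\partial\tz)^2\,\Theta(\partial\tz)\,\nabla\partial\tz .
\]
The weak form is therefore
\[
(B\w_s+\f^\circ,\ph)+(\F^\circ,\nabla\ph)+(\gamma\zeta,\phi_2)_\Gamma=(P,\nabla\cdot\ph)
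\]
with fast terms $\f^\circ,\F^\circ$. They are affine in $\nabla\w$, and $\F^\circ$ comes from viscosity and capillarity only. Using $J^{-1}=1-(\tz+y\tz_y)J^{-1}$, split them into linear parts and quadratic parts $\f,\F$.

As a functional of $\ph$, the linear part of the equation is the weak form of the problem linearized at the Nusselt solution. Since $\bar u'(1+\zeta)=-2\zeta$, this form is
\[
\bigl(\bm u^L_s+\R(\bar u\,\partial\bm u^L+\bar u'u^L_2\e_1),\ph\bigr)+(2\D\bm u^L,\nabla\ph)-2(\zeta,\phi_1)_\Gamma+(\gamma\zeta,\phi_2)_\Gamma-(P,\nabla\cdot\ph),
\]
where $\bm u^L=\w+\bm u^\flat$. Also $(2\D\bm u^\flat,\nabla\ph)=(\F^L,\nabla\ph)+2(\zeta^\flat,\phi_1)_\Gamma-2(\partial\zeta^\flat,\phi_2)$. This gives \eqref{weak}.

Finally, $\hat\Delta\bm V+2\e_1=\hat\nabla^\perp(\hat\Delta\Psi+2Y)$ and $\hat\Delta\Psi+2Y\equiv2+2\tz$. Multiplying \eqref{ns} by $A^{-1}$ and using \eqref{piola} and \eqref{mod} gives \eqref{vort}.
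\end{proof}

With $\T=2\D\w+\F^L-2\zeta^\sharp\e_1\otimes\e_2+\F$ and $\bm g=\f^L+\f$, the strong form of \eqref{weak} is
\begin{equation}\label{strong}
B\w_s+\bm g+\nabla P=\nabla\cdot\T\ \text{ in }\Omega,\qquad T_{12}=0,\quad P=T_{22}+\gamma\zeta\ \text{ on }\Gamma .
\end{equation}
The computation above is an identity between functionals. Comparing their boundary parts shows that $T_{12}|_\Gamma=0$ is the tangential stress condition.

The quantities in the theorem are those of \cite{USI}. With $\partial_y^{-1}f=-\int_y^1f$, they are
\begin{align*}
I_m={}&|\mu^2\eta_0|_{(m)}+\sum_{j\le2}\|\nabla^j\bm u_0\|_{(m)}+\delta^2\W|\mu\eta_{0x}|_{(m+1)}+\sqrt{\delta^2\W}\,\|\delta v_{0xy}\|_{(m)},\\
E_m={}&|(\mu^2\eta,\delta\eta_t)|_{(m)}^2+\delta^2\W|(\mu^2\eta_x,\delta\eta_{tx})|_{(m)}^2+\|(\mu^2\bm u,\bm u_y,\delta\bm u_t)\|_{(m)}^2,\\
F_m={}&\delta|(\eta_x,\mu^{5/2}\eta_t)|_{(m)}^2+\delta^3\W|\eta_{xx}|_{(m)}^2+(\delta^2\W)^2\bigl\{\delta|\eta_{xxx}|_{(m)}^2+\delta^2\bigl||\xi|^{7/2}\eta\bigr|_{(m)}^2\bigr\}\\
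&+\delta\|(\bm u_x,\mu\nabla\bm u_x,\nabla\bm u_t,\partial_y^{-1}p_x)\|_{(m)}^2+\delta^{-1}\|(\mu\bm u_{yy},\mu\nabla p)\|_{(m)}^2 .
\end{align*}

\begin{thm}[Uniform estimate]\label{main}
There are absolute constants $\R_0,\alpha_0>0$ with the following property. Given an integer $m\ge2$ and numbers $0<\R_1\le\R_0$, $0<\W_1\le\W_2$, $0<\alpha\le\alpha_0$, there are $c_0,C>0$ such that, if the data are compatible and
\[
I_2\le c_0,\quad I_m\le M,\quad0<\delta,\varepsilon\le1,\quad\R_1\le\R\le\R_0,\quad\W_1\le\W\le\delta^{-2}\W_2,
\]
then the initial value problem has a solution for $0\le t\le1/\varepsilon$. It is unique among solutions with $\sup E_2+\int F_2\,{\rm d}t<\infty$, and it satisfies
\begin{gather}
E_m(t)+\int_0^t\Bigl\{F_m+\min(1,\tau/\delta)^{1/2}\,\delta\|\nabla p_t\|_{(m-1)}^2\Bigr\}{\rm d}\tau\le CM^2,\label{est1}\\
|\eta|_{(m)}+\|(u,u_y)\|_{(m)}+\|(v,v_y,v_{yy})\|_{(m-1)}\le CM.\label{est2}
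\end{gather}
If $\varepsilon\le K\delta$ and $c_0$ is small in terms of $K$ as well, then all of this holds for $0\le t<\infty$.
\end{thm}

Apart from the weight in \eqref{est1}, this contains \cite[Theorem 2.2]{USI}, with $T=1$. That theorem asserts \eqref{est1} without the weight, which is the case $\vartheta=0$ of the next proposition.

\begin{prop}\label{sharp}
Let $0\le\vartheta<1/2$. If the weight in \eqref{est1} is replaced by $\min(1,\tau/\delta)^\vartheta$, then no bound independent of $\varepsilon$ holds on $[0,T/\varepsilon]$, however small $c_0$ and $T$ are.
\end{prop}

\noindent{\bf Remark 2.1.} The discrepancy comes from \cite[Lemma 4.1]{USI}, which concerns $\Delta q=\nabla\cdot\bm g$ with $\bm g\in L^2$. The reflection used there produces $q_y=g_2$ on $\Sigma$ rather than $q_y=0$. The missing term is the wall shear stress, which we estimate in Section 4.

\section{Energy estimates}
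Fix $0<\kappa\le1$ and $0<S<\infty$. No constant will depend on them. Put
\[
\Lambda=(\langle\xi\rangle^4+\kappa^2\langle\xi\rangle^{2m})^{1/2},\qquad\Lambda_-=\Lambda/\langle\xi\rangle,\qquad\theta=\min(1,s),\qquad\varrho=1-y .
\]
From now on $\|f\|=\|\Lambda f\|_{(0)}$ and $|f|=|\Lambda f|_{(0)}$, with inner products $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_\Gamma$. A subscript $-$ means that $\Lambda_-$ replaces $\Lambda$. We put $\|f\|_j=\sum_{i\le j}\|\nabla^if\|$. The $L^2(0,S)$ and $L^\infty(0,S)$ norms of $\|f\|$ (of $|f|$ for functions on $\Gamma$) are $\N{f}$ and $\N{f}_\infty$.

We take $\R_0,\alpha_0\le1$. The bounds on $\W$ give
\begin{equation}\label{weights}
\mu+\sqrt\W|k|\lesssim\sqrt\gamma\lesssim\langle\xi\rangle,\qquad\text{and we have}\qquad\|\mu f\|_-\le\|f\| .
\end{equation}
Let $\varpi$ be a product of nonnegative powers of $|k|,\mu,\gamma$. The symbols $\varpi\Lambda$ and $\Lambda_-$ increase with $|\xi|$ and are doubling, hence subadditive up to a constant. Also $|\Lambda'|\lesssim\Lambda_-$ and $\|\hat g\|_{L^1}\lesssim|g|_-$. Young's inequality yields
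\begin{equation}\label{prodx}
|\varpi(fg)|\lesssim|\varpi f||g|+|f||\varpi g|,\qquad|fg|_-\lesssim|f|_-|g|_-,\qquad|[\Lambda,f]g|_{(0)}\lesssim|f||g|_- .
\end{equation}
Since $H^1(0,1)\subset L^\infty$, it follows that
\begin{equation}\label{prod}
\|fg\|\lesssim(\|f\|+\|f_y\|)\|g\|,\qquad\text{and the same with }\|\cdot\|_- .
\end{equation}
Call $\ph=\nabla^\perp\phi$ \emph{admissible} if $\phi=\phi_y=0$ on $\Sigma$. For such a field
\begin{equation}\label{korn}
\|\mu\ph\|+|\mu^{1/2}\ph|+|\mu^{3/2}\phi|\le C_0\|\nabla\ph\|,\qquad\|\nabla\ph\|\le C_0\|\D\ph\| .
\end{equation}
The first inequality follows from Poincar\'e's inequality and $f(1)^2=2\int_0^1ff_y$. The second is Korn's inequality on a unit square with one side clamped, averaged over translates in $x/\delta$. For a function $\phi_0(x)$, the admissible field $\mathcal L\phi_0=\nabla^\perp(y^2{\rm e}^{-\mu(1-y)}\phi_0)$ satisfies
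\begin{equation}\label{lift}
(\mathcal L\phi_0)_2|_\Gamma=-\partial\phi_0,\qquad\|\mathcal L\phi_0\|\le C_0|\mu^{1/2}\phi_0|,\qquad\|\nabla\mathcal L\phi_0\|\le C_0|\mu^{3/2}\phi_0| .
\end{equation}
We use the norms
\begin{align*}
\|f\|_\cA&=\N{(f,\nabla f)}_\infty+\N{(\nabla f,\nabla^2f,f_s)}+\N{\theta^{1/2}\varrho f_{sy}}_-,\qquad\|f\|_\cY=\|f\|_\cA+\N f,\\
\|U\|_\cX&=\|(\w,\nabla\w)\|_\cY+\N{\w_s}_\infty+\N{(\sqrt\gamma\mu^2\zeta,\sqrt\gamma\zeta_s,\mu^{3/2}\zeta_s)}_\infty\\
&\quad+\N{(\gamma k\mu^{1/2}\zeta,\sqrt\gamma\mu\zeta_s,\mu^{5/2}\zeta_s,\mu^{1/2}\zeta_{ss})} .
\end{align*}

The \emph{model problem} is \eqref{weak}--\eqref{kin} for admissible $\w$, with initial value $(\zeta_0,\w_0)$, in which the symmetric matrix $b$ and the terms $\f,\F$ are prescribed. Put
\begin{gather*}
\beta=\sup_s(\|b\|_2+\|b_s\|_1),\qquad\cH=\|\f\|_\cY+\|\F\|_\cY,\\
\cI=|\gamma\mu\zeta_0|+\|\w_0\|_2+|\sqrt\gamma\,w_{02}|,\qquad\lambda=\min(\delta S,\delta^{-1}).
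\end{gather*}

\begin{prop}\label{model}
For suitable absolute $\R_0,\alpha_0$ there are $c_1,C_1>0$ with the following property. If $T_{12}|_\Gamma=0$ at $s=0$ and $\beta+(1+\lambda)(\cI+\cH)\le c_1$, then the model problem has a solution on $[0,S]$ with
\[
\|U\|_\cX+\N{\mu\nabla P}+\N{\theta^{1/4}(\partial P_s,w_{2ss})}_-\le C_1(\cI+\cH).
\]
\end{prop}

The proof ends in Section 4. Write $\z=\w_s$. We first estimate a \emph{regular} solution: one for which $\z\in C([0,S];L^2)\cap L^2H^1$ and $\sqrt s\,\z_s\in L^2L^2$, together with all $x$-derivatives, and $\zeta\in C^1([0,S];H^j)$ for all $j$. We assume that $\beta$ and $(1+\lambda)\rho$ are small, where $\rho=\N{\sqrt\gamma\mu^2\zeta}_\infty$. Put
\begin{gather*}
\cE=\|\mu^2\w\|+\|\z\|+|\sqrt\gamma\mu^2\zeta|+|\sqrt\gamma\zeta_s|,\qquad
\cD=\|\mu^2\nabla\w\|+\|\nabla\z\|+|\gamma k\mu^{1/2}\zeta|,\\
r=\sup\cE+\|\cD\|_{L^2(0,S)},\qquad h=\|\f\|_2+\|\F\|_2+\|\f_s\|+\|\F_s\| ,
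\end{gather*}
so that $\|h\|_{L^2(0,S)}\lesssim\cH$.

\begin{lem}\label{surface}
We have $|\zeta_s|+|\zeta^\flat_{ss}|\le C_0\R\cD$, $\ |\mu^{5/2}\zeta_s|+|\mu^{1/2}\zeta_{ss}|\lesssim\cD$, and $\N{\sqrt\gamma\mu\zeta_s}\lesssim r$.
\end{lem}

\begin{proof}
By \eqref{prodx}, $|\varpi\partial N|\lesssim\rho|\varpi\partial\zeta|$. If $1\le\varpi\lesssim\sqrt\gamma\mu^2$, then also $|\varpi N_s|\lesssim\rho|\varpi\zeta_s|$. For small $\rho$, \eqref{kin} thus gives, for the finitely many weights that we use,
\begin{equation}\label{kin2}
|\varpi\zeta_s|\le\R(|\varpi\partial\chi|+3|\varpi\partial\zeta|),\qquad|\varpi Q_s|\le|\varpi\chi_s|+3|\varpi\zeta_s| .
\end{equation}
Now \eqref{korn}, \eqref{weights}, and $\zeta_{ss}=-\R\,\partial Q_s$ give the first two claims, and $|\mu^{3/2}Q_s|\lesssim\cD$. Integration by parts in $s$ and $x$ gives the third:
\[
\N{\sqrt\gamma\mu\zeta_s}^2=\langle\gamma\mu^2\zeta,\zeta_s\rangle_\Gamma\Big|_0^S-\R\int_0^S\langle\gamma\mu^2\partial\zeta,Q_s\rangle_\Gamma\,{\rm d}s\lesssim r^2.\qedhere
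\]
\end{proof}

\begin{lem}\label{energy}
With $\cC=([\Lambda,b]\z_s,\Lambda\z)$,
\[
r^2\lesssim\cE(0)^2+\cH^2+(\beta+(1+\lambda)\rho)r^2+\int_0^S|\cC|\,{\rm d}s .
\]
\end{lem}

\begin{proof}
The expressions $\f^L,\F^L$ involve only $\R\partial\w$, $\R w_2$, and derivatives of $\zeta^\flat$. Moreover
\[
|\mu^{3/2}\zeta^\sharp|+|\partial\zeta^\flat|\le C_0\tan\alpha\,|\gamma k\mu^{1/2}\zeta| .
\]
Let $\ell_s$ be $\ell$ formed with $U_s$. By \eqref{prod}, \eqref{korn}, and Lemma \ref{surface}, every admissible $\ph$ satisfies
\begin{align*}
|\langle b\z+\f,\ph\rangle+\langle\F,\nabla\ph\rangle+\ell(\Lambda^2\ph)|&\le\cR\|\mu^{-2}\nabla\ph\|,\\
|\langle b_s\z+\f_s,\ph\rangle+\langle\F_s,\nabla\ph\rangle+\ell_s(\Lambda^2\ph)|&\le\cR\|\nabla\ph\|,
\end{align*}
where $\cR=C_0(\R+\tan\alpha)\cD+C(\beta\cD+h)$.

On $\Gamma$ we have $w_2=\R^{-1}\zeta_s+\partial(\zeta+\zeta^\flat+N)$, and the operator $\zeta\mapsto\partial(\zeta+\zeta^\flat)$ is skew-symmetric. Test \eqref{weak} with $\Lambda^2\mu^4\w$, and test its time derivative with $\Lambda^2\z$. The results are
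\begin{align*}
\frac12\frac{\rm d}{{\rm d}s}\Bigl\{\|\mu^2\w\|^2+\frac1\R|\sqrt\gamma\mu^2\zeta|^2\Bigr\}+2\|\mu^2\D\w\|^2&\le\cR\cD+|\langle\gamma\mu^4\zeta,\partial N\rangle_\Gamma|,\\
\frac12\frac{\rm d}{{\rm d}s}\Bigl\{(B\Lambda\z,\Lambda\z)+\frac1\R|\sqrt\gamma\zeta_s|^2\Bigr\}+2\|\D\z\|^2&\le\cR\cD+C\beta\cD^2+C\rho|\sqrt\gamma\mu\zeta_s|^2+|\cC| .
\end{align*}
Testing \eqref{weak} with $\Lambda^2\mathcal L(\gamma\mu\partial\zeta)$ and using \eqref{lift} gives
\[
|\gamma k\mu^{1/2}\zeta|\le C_0(\|\nabla\z\|+\|\mu^2\nabla\w\|+\cR).
\]
By Korn's inequality, the two viscous terms therefore add up to at least $\cD^2/C_0-C_0\cR^2$. We now fix the absolute constants $\R_0,\alpha_0$ so that the part $C_0(\R+\tan\alpha)\cD$ of $\cR$ can be absorbed.

Only the Burgers term remains. Write $\gamma\mu^4\Lambda^2=\sum_ja_j\xi^{2j}$, with $a_j\ge0$. The pairing $(\partial_x^j\zeta,\partial_x^{j+1}N)_\Gamma$ vanishes for $j=0$. For $j\ge1$ use one integration by parts and Moser's inequality
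\[
|[\partial_x^j,f]g|_{(0)}\lesssim\|f_x\|_{L^\infty}|\partial_x^{j-1}g|_{(0)}+\|g\|_{L^\infty}|\partial_x^jf|_{(0)},
\]
with $f=N'(\zeta)$ and $g=\zeta_x$. They bound the pairing by $C\rho|\partial_x^j\zeta|_{(0)}^2$. By \eqref{weights},
\[
\sum_{j\ge1}a_j\xi^{2j}\lesssim\min(1,\xi^2)\,\gamma\mu^4\Lambda^2\lesssim\min(\gamma\mu^4,\delta^{-2}\gamma^2k^2)\Lambda^2 .
\]
Hence $|\langle\gamma\mu^4\zeta,\partial N\rangle_\Gamma|\lesssim\delta\rho\min(\cE^2,\delta^{-2}\cD^2)$, whose time integral is at most $C\lambda\rho r^2$. Integrating the two energy inequalities and using Lemma \ref{surface} completes the proof.
\end{proof}

\section{Estimate for the pressure}
The commutator $\cC$ contains $\z_s$, and thus the time derivative of the pressure. We control both by one orthogonality relation.

\begin{lem}\label{divcurl}
For small $\beta$, and for $\|\cdot\|$ as well as $\|\cdot\|_-$,
\[
\|\nabla a\|+\|\nabla q\|\lesssim\|B\nabla^\perp a+\nabla q\|+|\mu^{1/2}a(\cdot,0)|+|\mu^{1/2}q(\cdot,1)| .
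\]
\end{lem}

\begin{proof}
If $a|_\Sigma=0$ and $q|_\Gamma=0$, then $\nabla^\perp a$ and $\nabla q$ are orthogonal. In general subtract ${\rm e}^{-\mu y}a(\cdot,0)$ from $a$ and ${\rm e}^{-\mu(1-y)}q(\cdot,1)$ from $q$. The term $b\nabla^\perp a$ is absorbed by \eqref{prod}.
\end{proof}

\begin{lem}\label{wall}
We have
\[
\N{\theta^{1/2}\varrho z_{1yy}}_-+\N{\theta^{1/4}(\partial P_s,z_{2s})}_-\lesssim r+\cH,\qquad\int_0^S|\cC|\,{\rm d}s\lesssim\beta(r+\cH)r .
\]
\end{lem}

\begin{proof}
Let $\dot\T=\T_s$, and define
\[
\sigma=B_{11}^{-1}\dot T_{12},\qquad\pi=\dot T_{22}-B_{21}\sigma,\qquad a=\chi_{ss}-\sigma,\qquad q=P_s-\pi .
\]
When we differentiate \eqref{strong} in $s$, these choices cancel all $y$-derivatives of $\dot\T$:
\[
B\nabla^\perp a+\nabla q=\partial(\dot\T\e_1)-(\partial\pi)\e_1+(\partial\sigma)B\e_2+\sigma b_y\e_1-\bm g_s-b_s\z .
\]
On $\Gamma$ we have $\sigma=0$ and $q=\gamma\zeta_s$. On $\Sigma$ we have $a=-\sigma$. Put
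\[
G=\cD+h+|\sqrt\gamma\mu\zeta_s|,\qquad h_*=\|\varrho\F_{sy}\|_-,\qquad Z=\|\varrho z_{1yy}\|_- .
\]
By Lemma \ref{surface}, $G$ and $\theta^{1/2}h_*$ have $L^2(0,S)$ norms $\lesssim r+\cH$, and $\|(\dot\T,\sigma,\pi,\bm g_s)\|\lesssim G$. By \eqref{weights}, the right-hand side of the equation for $(a,q)$ is $O(G)$ in $\|\cdot\|_-$, and $|\mu^{1/2}\gamma\zeta_s|_-\lesssim G$.

The definitions of $\sigma$ and $\T$ give
\begin{equation}\label{sigmay}
\|\varrho(\sigma_y-z_{1yy})\|_-\lesssim\beta Z+G+h_* .
\end{equation}
Integrating $\partial_y(\varrho^2\sigma^2)$, we obtain
\[
|\mu^{1/2}\sigma(\cdot,0)|_-^2\le2\|\mu\sigma\|_-(\|\sigma\|_-+\|\varrho\sigma_y\|_-)\lesssim G(G+h_*+Z).
\]
Lemma \ref{divcurl} now yields
\begin{equation}\label{aq}
\|\nabla a\|_-+\|\nabla q\|_-\lesssim G^{1/2}(G+h_*+Z)^{1/2}.
\end{equation}

By \eqref{sigmay}, the identity $z_{1s}=\sigma_y+a_y$ is a heat equation in $y$. Since $z_1|_\Sigma=0$ and $\varrho|_\Gamma=0$,
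\[
\frac12\frac{\rm d}{{\rm d}s}\|\varrho z_{1y}\|_-^2=-\langle\varrho(\sigma_y+a_y),\varrho z_{1yy}-2z_{1y}\rangle_-\le-\frac12Z^2+C(G^2+h_*^2).
\]
Here we used \eqref{sigmay}, \eqref{aq}, and Young's inequality. Multiply by $\theta$ and integrate. There is no contribution from $s=0$, because $\|z_{1y}\|\in L^2(0,S)$. Hence $\|\theta^{1/2}Z\|_{L^2(0,S)}\lesssim r+\cH$, and \eqref{aq} gives
\[
\N{\theta^{1/4}(\nabla a,\nabla q)}_-\lesssim r+\cH .
\]
As $\partial P_s=\partial q+\partial\pi$ and $z_{2s}=-\partial a-\partial\sigma$, the first claim follows.

In $\cC$ write $\z_s=\nabla^\perp a+\sigma_y\e_1-(\partial\sigma)\e_2$, and integrate the term with $\sigma_y$ by parts in $y$. No boundary terms arise, since $\sigma|_\Gamma=0$ and $\z|_\Sigma=\bm0$. The commutator estimate in \eqref{prodx}, applied to $b$ and $b_y$, gives
\[
|\cC|\lesssim\beta\bigl(G\|\nabla\z\|+\|\nabla a\|_-\|\z\|\bigr).
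\]
The second claim follows from $\N{\theta^{-1/4}\z}\lesssim\N{\z}_\infty+\N{\z}\lesssim r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
\emph{The a priori estimate.} Apply Lemma \ref{divcurl} to \eqref{strong} at $s=0$, with $a=\chi_s$ and $q=P$. It gives
\[
\|\z(0)\|\lesssim\|\T(0)\|_1+\|\bm g(0)\|+|\gamma\mu^{1/2}\zeta_0| .
\]
Together with \eqref{kin2}, this shows that $\cE(0)\lesssim\cI+\cH$. Lemmas \ref{energy} and \ref{wall} then give $r\lesssim\cI+\cH$. Since $\rho\le r$, the assumed smallness of $(1+\lambda)\rho$ propagates from $s=0$ by continuity, provided $c_1$ is small.

The curl of \eqref{strong} is
\[
\Delta^2\chi=\nabla^\perp\cdot\{B\z+\bm g-\nabla\cdot(\T-2\D\w)\},
\]
so $\|\chi_{yyyy}\|\lesssim\cD+h$. Interpolation in $y$ gives $\|\w\|_3\lesssim\cD+h$, and then \eqref{strong} gives $\|\mu\nabla P\|\lesssim\cD+h$. The standard trace inequality
\[
\sup_s\|f\|_1^2\lesssim\|f(0)\|_1^2+\int_0^S(\|f\|_2^2+\|f_s\|^2)\,{\rm d}s
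\]
bounds $\sup\|\w\|_2$, and \eqref{kin2} then bounds $\N{\mu^{3/2}\zeta_s}_\infty$. Every entry of $\nabla\z_y$ other than $z_{1yy}$ is, up to sign, an entry of $\partial\nabla\z$, and $\|\partial\nabla\z\|_-\le\cD$. Lemmas \ref{surface} and \ref{wall} supply the remaining norms.

\emph{Existence.} For $n\ge2$ let $\Pi=\mathbf 1_{|\xi|\le n}$. Look for a solution in the range of $\Pi$, after applying $\Pi$ to the equations and the initial data and replacing $\F$ by
\[
\F^n(s)=n\int_{1-1/n}^1\Pi\F(\tau s)\,{\rm d}\tau .
\]
Then $\F^n(0)=\Pi\F(0)$, $\|\F^n\|_\cY\le2\|\F\|_\cY$, and $s\F^n_{ss}\in L^2L^2$. On the range of $\Pi$, the operator $\Pi b$ is symmetric, acts in $x$ only, and obeys the bounds used above for $b$. The a priori estimate therefore applies, with $B_{11}^{-1}$ read as a Neumann series.

The truncated problem is a coercive parabolic equation for $\w$, with a positive mass operator that is Lipschitz in $s$. It is coupled to an ordinary differential equation in $L^2$ for $\zeta$. Galerkin's method, with $\Pi\w_0$ in the basis, gives a local solution, and $P$ is recovered from \eqref{strong}. The condition $T_{12}|_\Gamma=0$ at $s=0$ bounds $\z(0)$ in $L^2$. Testing the differentiated equation with $\z$ and with $s\z_s$ shows that the solution is regular. In the second test the term with $\F^n_s$ is integrated by parts in $s$.

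By the a priori estimate the solution extends to $[0,S]$, with bounds independent of $n$. A subsequence converges weakly, and $\zeta$ converges locally uniformly. The limit is the required solution.
\end{proof}

\section{Estimate for nonlinear terms}
\begin{lem}\label{algebra}
We have $\|fg\|_\cA\lesssim\|f\|_\cA\|g\|_\cA$, $\ \|fg\|_\cY\lesssim\|f\|_\cA\|g\|_\cY$, and $\|yg\|_\cY\lesssim\|g\|_\cY$.
\end{lem}

\begin{proof}
Apply Leibniz' rule and \eqref{prod}, placing an undifferentiated factor in $\sup_s\|\cdot\|_1$. Up to symmetry, only two products have both factors differentiated, and
\[
\|\nabla f\,\nabla g\|\lesssim\|\nabla f\|_1\N{\nabla g}_\infty,\qquad\|\varrho f_sg_y\|_-\lesssim(\|f_s\|+\|\varrho f_{sy}\|_-)\N{g_y}_\infty .\qedhere
\]
\end{proof}

\begin{prop}\label{nonlinear}
If $\|U\|_\cX$ is small, then every fast term has $\cY$-norm $\lesssim\|U\|_\cX$. The quantities $b,\f,\F$ formed from $U$ satisfy $\beta\lesssim\|U\|_\cX$ and $\cH\lesssim\|U\|_\cX^2$.
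\end{prop}

\begin{proof}
We first bound the variables, using \eqref{ext} and \eqref{weights}. A fast variable $f$ formed from $\zeta$ without a time derivative satisfies
\[
\|f\|_2\lesssim|k\mu^{5/2}\zeta|,\qquad\|f\|_1\lesssim|\mu^{5/2}\zeta|,\qquad\|f_s\|_1\lesssim|\mu^{5/2}\zeta_s| .
\]
One formed with a time derivative satisfies
\[
\|f\|_2\lesssim|\mu^{5/2}\zeta_s|,\qquad\|f\|_1\lesssim|\mu^{3/2}\zeta_s|,\qquad\|f_s\|+\|f_{sy}\|_-\lesssim|\mu^{1/2}\zeta_{ss}| .
\]
A slow variable satisfies
\[
\|\nabla f\|_1\lesssim|\sqrt\gamma k\mu^{1/2}\zeta|,\qquad\|f\|_1\lesssim|\sqrt\gamma\mu^{1/2}\zeta|,\qquad\|f_s\|_1\lesssim|\sqrt\gamma\mu^{1/2}\zeta_s| .
\]
Thus the fast variables are $O(\|U\|_\cX)$ in $\cY$, and the slow ones are $O(\|U\|_\cX)$ in $\cA$. By power series, $J^{-1}-1$, $\Theta(\partial\tz)-\Theta(0)$, and $b$ are $O(\|U\|_\cX)$ in $\cA$. Since $\nabla b$ and $b_s$ are fast terms, Lemma \ref{algebra} gives all the assertions.
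\end{proof}

\section{Proof of the main theorem}
The contraction takes place in a weaker norm. Put
\[
d(U)=\|\nabla\w\|_{(0)}+|\sqrt\gamma\mu^{1/2}\zeta|_{(0)}+|\mu^{1/2}\zeta_s|_{(0)} .
\]

\begin{lem}\label{difference}
Let $U^i$, $i=1,2$, solve the model problem for $(b^i,\f^i,\F^i)$, with the same initial value. Suppose that $b^2$ and $b^2_s$ are small in $L^\infty$, and that $\sup_s|\sqrt\gamma\mu^{1/2}\zeta^i|_{(1)}$ is small. Then, for some constant $L$,
\begin{gather*}
\int_0^S{\rm e}^{-Ls}d(U^1-U^2)^2\,{\rm d}s\lesssim\int_0^S{\rm e}^{-Ls}\varsigma^2\,{\rm d}s,\\
\text{where}\quad\varsigma=\|\f^1-\f^2+(b^1-b^2)\w^1_s\|_{(0)}+\|\F^1-\F^2\|_{(0)} .
\end{gather*}
\end{lem}

\begin{proof}
Let $(\zeta,\w)=U^1-U^2$, $B=\mathbf I+b^2$, and $e=\|\w\|_{(0)}+|\sqrt\gamma\zeta|_{(0)}$. We have $N(\zeta^1)-N(\zeta^2)=N_*\zeta$. By Young's inequality, multiplication by $N_*$ has small norm $\epsilon$ with respect to $|\sqrt\gamma\mu^{1/2}\cdot|_{(0)}$. So \eqref{kin} gives
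\[
d\simeq\|\nabla\w\|_{(0)}+|\sqrt\gamma\mu^{1/2}\zeta|_{(0)},\qquad|\zeta_s^\flat|_{(0)}\lesssim e .
\]
After an integration by parts in $x$, it follows that $|\ell(\ph)|\lesssim e\|\nabla\ph\|_{(0)}$ for admissible $\ph$. Test the difference of the equations with $\w$ and with $\ph=\mathcal L(\mu^{-1}\partial\zeta)$. By \eqref{korn} and \eqref{lift},
\begin{align*}
\frac{\rm d}{{\rm d}s}\Bigl\{(B\w,\w)+\frac1\R|\sqrt\gamma\zeta|_{(0)}^2\Bigr\}+C_0^{-1}\|\nabla\w\|_{(0)}^2&\le C(e+\varsigma+\epsilon d)d,\\
\frac{\rm d}{{\rm d}s}(B\w,\ph)+|\sqrt\gamma\mu^{1/2}\zeta|_{(0)}^2&\le C(e+\varsigma+\|\nabla\w\|_{(0)})d .
\end{align*}
Also $|(B\w,\ph)|\lesssim e^2$. Adding a small multiple of the second line to the first gives a functional $\mathcal M\simeq e^2$ with $\mathcal M(0)=0$ and $\mathcal M'+C^{-1}d^2\le L\mathcal M+C\varsigma^2$. Multiply by ${\rm e}^{-Ls}$ and integrate.
\end{proof}

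\begin{proof}[Proof of Theorem \ref{main}]
\emph{The data.} Take $\kappa=\min(1,c_0/M)$, so that $I_2+\kappa I_m\le2\kappa M$. We have $\gamma\lesssim1+\delta^2\W\xi^2$ and $|\sqrt\gamma\delta v_0|\le\|\sqrt\gamma\delta v_{0y}\|$. With \eqref{defw}, \eqref{ext}, and the product estimates, these give
\[
\cI\lesssim\varepsilon\kappa M\le\varepsilon c_0 .
\]
For $S=1/(\varepsilon\delta\R)$ we have $\lambda\le1/(\varepsilon\R_1)$. If $\varepsilon\le K\delta$, then $\lambda\le K/\varepsilon$ for every $S$. In both cases $(1+\lambda)\cI$ is as small as we please when $c_0$ is small.

\emph{Existence.} Let $\mathcal B$ be the set of $U=(\zeta,\w)$ with $\w$ admissible, with the given initial value, and with $\|U\|_\cX\le2C_1\cI$. For $U\in\mathcal B$, the value $\F_0=\F(0)$ is determined by the data, and it satisfies the condition $T_{12}|_\Gamma=0$. By \eqref{prod}, $\|\F_0\|_1\lesssim\cI^2$.

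The set $\mathcal B$ is not empty. Indeed, with Neumann conditions in $y$, a cosine expansion shows that $\F={\rm e}^{s(\Delta-1)}\F_0$ has $\cY$-norm $\lesssim\|\F_0\|_1$. Proposition \ref{model} with this $\F$ and with $b=0$, $\f=\bm0$ produces an element of $\mathcal B$.

For $U\in\mathcal B$, let $\mathcal TU$ solve the model problem with $b,\f,\F$ formed from $U$. By Propositions \ref{model} and \ref{nonlinear} and Lemma \ref{difference}, $\mathcal T$ is a well-defined map of $\mathcal B$ into itself. On $\mathcal B$ all variables are $O(\cI)$ in $L^\infty$. By \eqref{ext}, their differences are $O(d(U^1-U^2))$ in $L^2$. The same is then true of $b^1-b^2$ and $(b^1-b^2)_y$. Since $\f,\F$ are quadratic and $\N{\w_s}_\infty\lesssim\cI$ on $\mathcal B$, the pair $\mathcal TU^1,\mathcal TU^2$ satisfies Lemma \ref{difference} with
\begin{equation}\label{lip}
\varsigma\lesssim\cI\,d(U^1-U^2).
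\end{equation}
So $\mathcal T$ is a contraction for the metric $(\int_0^S{\rm e}^{-Ls}d^2\,{\rm d}s)^{1/2}$. By weak compactness, $\mathcal B$ is complete in this metric. The fixed point $U$ has $J>0$, and by Lemma \ref{structure} it solves the problem.

\emph{Uniqueness.} Let $U^1=U$, and let $U^2$ be a solution with $\sup E_2+\int F_2\,{\rm d}t<\infty$. For $U^2$, the functions $\w_s,\nabla\w_s,\mu^{5/2}\zeta_s$ and, by \eqref{kin}, $\mu^{1/2}\zeta_{ss}$ are square integrable with two $x$-derivatives. So all its variables except possibly $\nabla\w$ are continuous in $s$ with values in $L^\infty$, and $|\sqrt\gamma\mu^{1/2}\zeta^2|_{(1)}$ is continuous. If $U^2=U^1$ up to some time $s_0\ge0$, these quantities stay as small as on $\mathcal B$, up to a factor $2$, slightly beyond $s_0$. Since $\f,\F$ are affine in $\nabla\w$, the bound \eqref{lip} needs $\nabla\w\in L^\infty$ only for $U^1$. Lemma \ref{difference} thus extends the equality beyond $s_0$, and so $U^2=U^1$. In particular, when $\varepsilon\le K\delta$ the solutions for different $S$ form one global solution.

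\emph{The estimates.} Differentiate the second component of \eqref{vort} in $s$. Since $(B^{-1})_{22}=B_{11}$ is close to $1$,
\[
\|P_{sy}\|_-\lesssim\|(\partial P_s,w_{2ss})\|_-+\|(\nabla P,\omega_s,\bm r_s)\| .
\]
Propositions \ref{model} and \ref{nonlinear} therefore give
\[
\|U\|_\cX+\N{\mu\nabla P}+\N{\theta^{1/4}\nabla P_s}_-\lesssim\cI .
\]
By \eqref{defw}, $\varepsilon\bm u=\w+2y\Xi\e_1+y^2\nabla^\perp\Xi$, and $\nabla\Xi,\nabla^2\Xi,\Xi_s,\nabla\Xi_s$ are fast terms. Hence
\[
\varepsilon\sup_s(\|\bm u\|_2+\|\bm u_s\|)+\varepsilon\N{(\mu^2\partial\bm u,\mu\nabla\partial\bm u,\mu\bm u_{yy},\nabla\bm u_s)}\lesssim\cI .
\]
Now $\Lambda\ge\kappa\langle\xi\rangle^m$, ${\rm d}t=\delta\R\,{\rm d}s$, and $\theta\ge\min(1,t/\delta)$. The surface terms of $E_m$ are bounded by $C|(\sqrt\gamma\mu^2\eta,\sqrt\gamma\eta_s)|_{(m)}^2$. Those of $F_m\,{\rm d}t$ are bounded by $C|(\gamma k\mu^{1/2}\eta,\mu^{5/2}\eta_s)|_{(m)}^2\,{\rm d}s$. Also $\|\partial_y^{-1}\partial p\|\le\|\partial p\|$. The left-hand side of \eqref{est1} is thus at most $C(\cI/\varepsilon\kappa)^2\le CM^2$. Finally, \eqref{est2} follows from \eqref{est1}, $v_y=-u_x$, and $v|_\Sigma=0$.
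\end{proof}

\section{Optimality of the time weight}
\begin{proof}[Proof of Proposition \ref{sharp}]
Take $\mathbb G=\mathbb R/\mathbb Z$ and $\delta=1$, fix $\R$ and $\W$, and choose $5/2<\varkappa<3-\vartheta$. Let $\eta_0=0$ and $\bm u_0=\nabla^\perp(2\psi_0(y)\cos2\pi x)$. Here $\psi_0$ is smooth on $(0,1]$, equals $cy^\varkappa$ near $0$, and vanishes near $1$. Then $\psi_0\in H^3(0,1)$, the data are compatible for every $\varepsilon$, and $I_m$ is small for small $c>0$.

Suppose that the bound with exponent $\vartheta$ held independently of $\varepsilon$, and let $\varepsilon\to0$. By Section 6, $U/\varepsilon$ is bounded in $\cX$, while $b$, $\f/\varepsilon$, and $\F/\varepsilon$ are $O(\varepsilon)$. A weak limit $\bm u=\nabla^\perp\psi$, $p$ therefore solves
\[
\nabla^\perp(\psi_s-\Delta\psi)=-2\nabla p-\R(\bar u\,\partial\bm u+\bar u'u_2\e_1),\qquad\psi=\psi_y=0\ \text{ on }\Sigma,
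\]
for $0<s<1$. It satisfies $\psi_s\in L^2H^2$ and $s^{\vartheta/2}\nabla p_s\in L^2L^2$.

From now on let $\psi$ and $p$ denote the coefficients of ${\rm e}^{2\pi{\rm i}x}$, and put $j=\psi_s-\psi_{yy}$. The two components of the equation express $j_y$ through $p,\psi,\psi_y$, and $j$ through $p_y,\psi$. Hence $j$ and $s^{\vartheta/2}j_s$ belong to $L^2(0,1;H^2(0,1))$. It follows that
\[
|j(s,y)-j(0,0)|\le C(s^{(1-\vartheta)/2}+y).
\]
Multiply $\psi_s-\psi_{yy}=j$ by ${\rm e}^{-\nu^2s-\nu y}$, which solves the backward heat equation, and integrate over $(0,1)^2$. Both boundary terms at $y=0$ vanish. Those at $y=1$ and $s=1$ are exponentially small as $\nu\to\infty$. We obtain
\[
-\int_0^1\psi_0(y){\rm e}^{-\nu y}\,{\rm d}y=j(0,0)\,\nu^{-3}+O(\nu^{-4+\vartheta}).
\]
The left-hand side is asymptotic to a nonzero multiple of $\nu^{-1-\varkappa}$. This is impossible, because $3<1+\varkappa<4-\vartheta$.
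\end{proof}

\begin{thebibliography}{99}
\bibitem{Beale} J. T. Beale, Large-time regularity of viscous surface waves, Arch. Rational Mech. Anal., {\bf 84} (1984), 307--352.
\bibitem{Benjamin} T. B. Benjamin, Wave formation in laminar flow down an inclined plane, J. Fluid Mech., {\bf 2} (1957), 554--574.
\bibitem{Benney} D. J. Benney, Long waves on liquid films, J. Math. Phys., {\bf 45} (1966), 150--155.
\bibitem{Bresch} D. Bresch and P. Noble, Mathematical justification of a shallow water model, Methods Appl. Anal., {\bf 14} (2007), 87--117.
\bibitem{HR} J. G. Heywood and R. Rannacher, Finite element approximation of the nonstationary Navier--Stokes problem. I, SIAM J. Numer. Anal., {\bf 19} (1982), 275--311.
\bibitem{HW} J. G. Heywood and O. D. Walsh, A counterexample concerning the pressure in the Navier--Stokes equations, as $t\to0^+$, Pacific J. Math., {\bf 164} (1994), 351--359.
\bibitem{LLP} J.-G. Liu, J. Liu, and R. L. Pego, Divorcing pressure from viscosity in incompressible Navier--Stokes dynamics, arXiv:math/0502549.
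\bibitem{Nishida} T. Nishida, Y. Teramoto, and H. A. Win, Navier--Stokes flow down an inclined plane: downward periodic motion, J. Math. Kyoto Univ., {\bf 33} (1993), 787--801.
\bibitem{Teramoto} Y. Teramoto, On the Navier--Stokes flow down an inclined plane, J. Math. Kyoto Univ., {\bf 32} (1992), 593--619.
\bibitem{Tice} I. Tice, Asymptotic stability of shear-flow solutions to incompressible viscous free boundary problems with and without surface tension, arXiv:1708.02141.
\bibitem{Uecker} H. Uecker, Self-similar decay of spatially localized perturbations of the Nusselt solution for the inclined film problem, Arch. Rational Mech. Anal., {\bf 184} (2007), 401--447.
\bibitem{UI} H. Ueno and T. Iguchi, A mathematical justification of a thin film approximation for the flow down an inclined plane, arXiv:1506.08489.
\bibitem{USI} H. Ueno, A. Shiraishi, and T. Iguchi, Uniform estimates for the flow of a viscous incompressible fluid down an inclined plane in the thin film regime, arXiv:1411.0089.
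\bibitem{Yih} C. S. Yih, Stability of liquid flow down an inclined plane, Phys. Fluids, {\bf 6} (1963), 321--334.
\bibitem{Yu} H. Yu, Global existence and the long-wave limit for Navier--Stokes films with order-one thickness variations, arXiv:2612.28400.
\end{thebibliography}
\end{document}
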